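\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mass}{\mathbf M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Explicit retractions onto isoparametric cones]
{Explicit retractions onto cones\\ arising from isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tang and Zhang proved that, apart from some low-dimensional cases, area is
minimized by the cones over isoparametric focal submanifolds, and over minimal
products of these and minimal isoparametric hypersurfaces. We give a short proof
of their theorems by writing down area-nonincreasing retractions in closed form.
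No differential equation is solved and no numerical input is used.
\end{abstract}

\maketitle
{\setcounter{tocdepth}{2}\small\tableofcontents}

\section{Introduction}

Since Bombieri, De Giorgi and Giusti \cite{BDG} showed that the Simons cone
minimizes area, isoparametric foliations of spheres have been a main source of
minimizing cones. Ferus and Karcher \cite{FK} obtained inhomogeneous hypercones
from their regular leaves. The singular leaves, or focal submanifolds, have
higher codimension, and there the usual tool is the curvature criterion of Lawlor
\cite{Law}. To apply it one solves a nonlinear ordinary differential equation, in
practice numerically, and compares the first zero of the solution (the vanishing
angle) with the normal radius of the cone. Homogeneous focal submanifolds were
treated in this way in \cite{Law,Ker,Kan,OS}.

The general case is due to Tang and Zhang \cite{TZ}. Our purpose is to give an
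elementary proof of their five theorems, whose numbering we keep. In
\S\ref{S3} we prove the main one and its companion.

\begin{thm}[\cite{TZ}]\label{T1}
If an isoparametric foliation has $g=4$ distinct principal curvatures and
multiplicities $(m_1,m_2)\ne(1,1)$, then both of its focal submanifolds span
area-minimizing cones.
\end{thm}

\begin{thm}[\cite{Ker,Kan,OS,TZ}]\label{T2}
The same is true if $g\in\{3,6\}$ and $(m_1,m_2)\neq(1,1)$.
\end{thm}

\begin{rem}
For a closed submanifold $M\subset S^{n-1}$ let $C(M)=\{rp:r\ge0,\ p\in M\}$. We
call $C(M)$ area-minimizing if its part in the unit ball has least mass among
compactly supported rectifiable currents with boundary $M$. All results are
proved modulo $2$ for every $M$, and also with integer coefficients when $M$ is
oriented.
\end{rem}

Theorem \ref{T1} comes from a single formula. Write $x=y+v$, where $y$ is a point
of the cone nearest to $x$, and send
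\[
x\longmapsto \sqrt{|y|^2-2|v|^2}\;\frac{y}{|y|}
\]
if the radicand is positive, and $x\mapsto0$ otherwise. This map does not
increase area because
\begin{equation}\label{two}
(1-u)^2(1+2u)\le1\qquad\text{and}\qquad 1-u\le\Big(1-\frac u2\Big)^2
\qquad\text{for }0\le u\le1 .
\end{equation}

Changing two constants in the formula takes care of minimal products, which are
defined in \S\ref{S41}. In \S\ref{S4} and \S\ref{S5} we obtain the following.

\begin{thm}[\cite{TZ}]\label{T3}
Let $M$ be a minimal product of focal submanifolds, each with $g\in\{3,4,6\}$ and
$(m_1,m_2)\neq(1,1)$. Then $C(M)$ is area-minimizing.
\end{thm}

\begin{thm}[\cite{TZ}]\label{T4}
Let $M$ be a minimal product of arbitrary focal submanifolds. If
$\dim C(M)\ge10$, then $C(M)$ is area-minimizing.
\end{thm}

\begin{thm}\label{T5}
Let $M$ be a minimal product in which each factor is a focal submanifold or a
minimal isoparametric hypersurface. If $\dim C(M)\ge35$, then $C(M)$ is
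area-minimizing.
\end{thm}

Theorem \ref{T5} is proved in \cite{TZ} with $37$ in place of $35$.

The idea of retracting along normal wedges is Lawlor's, and Lemma \ref{retr}
below is a special case of his construction, which we prove in full. What is new
here is the choice of retraction, together with the estimates that make it work.
The proofs in \cite{TZ} use Lawlor's numerical table, his comparison between
dimensions, a further vanishing angle computation for $(m_1,m_2)=(1,2)$, a case
analysis of normal radii, a computer check of a polynomial inequality, and
Lawlor's theorem on products of spheres. We need none of these. We quote only
M\"unzner's structure theorem and the basic properties of currents.

Several other works are close to ours. Zhang \cite{Zh} found a general formula
for the normal radius of a minimal product; see also \cite{JCX}. We use instead a
two-point inequality, which is Federer's description of reach
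\cite[Theorem 4.18]{Fe1} in a spherical form familiar from \cite{Br}. In
codimension one, explicit subcalibrations replace differential equations in the
work of De Philippis and Paolini \cite{DP} on the Simons cone and of Cui
\cite{Cu1} on isoparametric hypercones. Also for hypercones, Cui \cite{Cu2} gives
an explicit polynomial solution of Lawlor's differential inequality in dimensions
at least $24$, verified by computer algebra.

\begin{rem}
We add nothing on single focal submanifolds with $(m_1,m_2)=(1,1)$. By other
methods, Liu \cite{Liu} has settled that case for $g=3$, and Cui, Jiao and Zhu
\cite{CJZ} for $g=4$.
\end{rem}

Notation and isoparametric facts are collected in \S\ref{S2}. The retractions are
built in \S\ref{S31} and applied to focal submanifolds in \S\ref{S32} and
\S\ref{S33}. Products of focal submanifolds occupy \S\ref{S4}, and hypersurface
factors are admitted in \S\ref{S5}.

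\section{Preliminaries}\label{S2}

Throughout, $M\subset S^{n-1}\subset\R^n$ is a closed embedded submanifold of
dimension $d\ge1$, and $k=d+1=\dim C(M)$. Let $N_p$ be the orthogonal complement
of $\R p\oplus T_pM$ in $\R^n$. For $w\perp T_pM$, let $A_w$ be the shape
operator of $M$ in $\R^n$; thus $A_p=-I$. Let $\alpha=\alpha(M)$ and
$\kappa=\kappa(M)$ be the least nonnegative constants such that
\begin{equation}\label{kappa}
\operatorname{tr}(A_v^2)\le\alpha^2|v|^2,\qquad
\ip qv\le\kappa\,|v|\,\big(1-\ip pq\big)
\qquad\text{for all }p,q\in M,\ v\in N_p .
\end{equation}
We need two properties of $\kappa$.

\begin{itemize}
\item[(a)] \emph{The eigenvalues of $A_v$ are at most $\kappa|v|$.} To see this,
let $q$ tend to $p$ along a curve in $M$ and expand the second inequality in
\eqref{kappa} to second order.

\item[(b)] \emph{Let $0<\theta\le\pi/2$. If every great circle arc of length
$\theta$ that leaves $M$ perpendicularly ends at distance $\theta$ from $M$, then
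$\kappa\le\cot\theta$.} Indeed, the hypothesis gives
$\ip{q}{p\cos\theta+v\sin\theta}\le\cos\theta$ for $q\in M$ and unit $v\in N_p$.
\end{itemize}

An isoparametric foliation of $S^{n-1}$ consists of a closed connected
hypersurface with $g$ distinct constant principal curvatures, its parallel
hypersurfaces, and the two focal submanifolds $M_\pm$. The following facts are
due to M\"unzner \cite{Mu}; see also \cite[Chapter 3]{CR}.

\begin{itemize}
\item[(M1)] One has $g\in\{1,2,3,4,6\}$. The leaves are closed embedded
submanifolds. They are the level sets $M_\theta$ of
$\delta=\operatorname{dist}(\cdot,M_+):S^{n-1}\to[0,\pi/g]$, with $M_0=M_+$ and
$M_{\pi/g}=M_-$. Along a geodesic that leaves a leaf perpendicularly, $\delta$ is
monotone with unit speed until the geodesic next meets $M_+\cup M_-$.

\item[(M2)] For $0<\theta<\pi/g$, the principal curvatures of $M_\theta$ are
$\cot\big(\theta+\frac{(j-1)\pi}g\big)$, $1\le j\le g$. Their multiplicities
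$m_j\ge1$ depend only on the parity of $j$, and $m_1=m_2=:m$ when
$g\in\{1,3,6\}$ (by convention if $g=1$).

\item[(M3)] For every unit normal $v\in N_p$ of $M_+$, the eigenvalues of $A_v$
are $\cot\frac{(j-1)\pi}{g}$, $2\le j\le g$, with multiplicities $m_j$.
\end{itemize}

Exchanging $M_+$ with $M_-$ exchanges $m_1$ with $m_2$, so it is enough to treat
$M_+$. For $g=1$ the focal submanifolds are points. They have weight zero in a
minimal product, and we discard them. Since $\delta$ is $1$-Lipschitz, (M1) and
(b) give
\begin{equation}\label{kiso}
\kappa(M_+)\le\cot\frac\pi g\quad(g\ge2),\qquad\qquad
\kappa(M_\theta)\le\cot\theta\quad\Big(0<\theta\le\frac{\pi}{2g}\Big).
\end{equation}
By (M3), $M_+$ is minimal and has the following data.
\begin{equation}\label{data}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l|c|c}
g&d&\text{eigenvalues of $A_v$ for $|v|=1$}&\alpha^2&\kappa^2\le\\ \hline
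2&m_2&0&0&0\\
3&2m&\pm1/\sqrt3\ \ (m\text{ times each})&d/3&1/3\\
4&m_1+2m_2&\pm1\ \ (m_2\text{ times each}),\quad 0\ \ (m_1\text{ times})&2m_2&1\\
6&5m&\pm\sqrt3,\ \pm1/\sqrt3,\ 0\ \ (m\text{ times each})&4d/3&3
\end{array}
\end{equation}

\section{Cones over a single focal submanifold}\label{S3}

\subsection{The retraction}\label{S31}

Condition \eqref{key} below is Lawlor's differential inequality for the function
$h(t)=(1-bt^2)^{ak/2}$.

\begin{lem}\label{retr}
Let $a,b>0$ with $b\ge\kappa(M)^2$. Suppose that
\begin{equation}\label{key}
(1-u)^{ak-2}\big[(1-u+au)^2+a^2bu\big]\le\det(I-A_v)^2
\end{equation}
whenever $p\in M$, $v\in N_p$ and $u:=b|v|^2<1$. Then $C(M)$ is area-minimizing.
\end{lem}

\begin{proof}
\emph{Coordinates.} On the $n$-manifold
$E=\{(r,p,v):p\in M,\ v\in N_p,\ r>\sqrt b\,|v|\}$ consider the map $x=rp+v$.
For $q\in M\setminus\{p\}$, \eqref{kappa} gives
\[
\ip xq\le r-\big(r-\sqrt b\,|v|\big)\big(1-\ip pq\big)<r=\ip xp .
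\]
So $x$ determines $p$, and hence $r$ and $v$. Along a curve in $E$, the component
of $\dot x$ in $T_pM$ is
\begin{equation}\label{dp}
\dot x^{\top}=(rI-A_v)\,\dot p ,
\end{equation}
and $rI-A_v$ is positive definite by (a). Thus $\dot x=0$ forces $\dot p=0$, so
that $\dot v\in N_p$, and then $\dot r=0$ and $\dot v=0$. Therefore $E$ is mapped
diffeomorphically onto an open set $\Omega\subset\R^n$, and we regard $r,p,v$ as
functions on $\Omega$. From $r=\ip xp$ and $x\perp T_pM$ we get $\nabla r=p$.
From $|v|^2=|x|^2-r^2$ we then get $\nabla|v|^2=2v$.

\emph{The map.} On $\Omega$ put $u=b|v|^2/r^2$ and $\rho=r(1-u)^{a/2}$. Then
\begin{equation}\label{grad}
\nabla\rho=(1-u)^{\frac a2-1}\Big[(1-u+au)\,p-ab\,\frac vr\Big],
\end{equation}
which is orthogonal to $T_pM$. The retraction is $x\mapsto\rho p$. To make it
Lipschitz, fix $0<\eps<1$ and define $\Pi:\R^n\to C(M)$ by
\[
\Pi=(\rho-\eps)\,p\quad\text{on }K=\{x\in\Omega:\rho\ge\eps\},\qquad
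\Pi=0\quad\text{elsewhere}.
\]
On $K\cap\{|x|\le R\}$ we have $\eps\le r\le R$ and $u\le1-(\eps/R)^{2/a}$, and
these inequalities define a compact subset of $E$. Hence $K$ is closed in $\R^n$,
and $\Pi$ is locally Lipschitz on $\R^n$.

Suppose $\rho(x)>\eps$. By \eqref{dp} and \eqref{grad}, $d\Pi_x$ acts on $T_pM$
as $(\rho-\eps)(rI-A_v)^{-1}$, and sends each $w\perp T_pM$ to
$\ip{\nabla\rho}{w}p$. So it factors through the orthogonal projection onto the
$k$-plane $T_pM\oplus\R\nabla\rho$, and multiplies $k$-volumes by at most
$J=\rho^d|\nabla\rho|/\det(rI-A_v)$. By \eqref{grad}, and \eqref{key} for the
vector $v/r$,
\[
J^2=\frac{(1-u)^{ak-2}\big[(1-u+au)^2+a^2bu\big]}{\det(I-A_{v/r})^2}\le1 .
\]
All other points are sent to the origin. By the area formula, $\Pi$ does not
increase the mass of rectifiable $k$-currents.

\emph{Comparison.} Let $C_R$ be the part of $C(M)$ in the ball of radius $R$, and
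let $T$ be a competitor with $\partial T=\partial C_1$. Since $\Pi(p)=(1-\eps)p$
on $M$, the current $\Pi_\#T-C_{1-\eps}$ is a compactly supported rectifiable
$k$-cycle in $C(M)$. By the constancy theorem (\cite[4.1.31]{Fe2}; see \cite{DH}
for general coefficients), its multiplicity is constant on each component of the
$k$-manifold $C(M)\setminus\{0\}$. These components are unbounded, so the cycle
is zero. Hence
\[
\mass(T)\ge\mass(\Pi_\#T)=(1-\eps)^k\,\mass(C_1),
\]
and we let $\eps\to0$.
\end{proof}

In the rest of this section $a=1$, so that \eqref{key} reads
\begin{equation}\label{key1}
(1-u)^{d-1}(1+bu)\le\det(I-A_v)^2 .
\end{equation}

\subsection{The case $g=4$}\label{S32}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $b=2$. By \eqref{data}, $\kappa^2\le b$ and $\det(I-A_v)=(1-u/2)^{m_2}$.
Since $d=m_1+2m_2$, the hypothesis $m_1+m_2\ge3$ says that $d-3\ge m_2$. So
\eqref{two} gives
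\[
(1-u)^{d-1}(1+2u)\le(1-u)^{d-3}\le(1-u)^{m_2}\le\Big(1-\frac u2\Big)^{2m_2},
\]
which is \eqref{key1}.
\end{proof}

\subsection{The cases $g=3$ and $g=6$}\label{S33}

\begin{proof}[Proof of Theorem \ref{T2}]
Here $m\ge2$. In place of \eqref{two} we use
$(1-u)^b(1+bu)\le e^{-bu}e^{bu}=1$, and Bernoulli's inequality $(1-u)^s\le1-su$
for $0\le s\le1$. For $g=3$ take $b=1$. Then
\[
(1-u)^{2m-1}(1+u)\le(1-u)^{2m-2}\le(1-u)^{2m/3}\le\Big(1-\frac u3\Big)^{2m}.
\]
For $g=6$ take $b=3$. Then
\[
(1-u)^{5m-1}(1+3u)\le(1-u)^{5m-4}\le(1-u)^{20m/9}
\le(1-u)^{2m}\Big(1-\frac u9\Big)^{2m}.
\]
By \eqref{data}, in both cases $\kappa^2\le b$ and the last expression is
$\det(I-A_v)^2$.
\end{proof}

\section{Cones over minimal products of focal submanifolds}\label{S4}

\subsection{Minimal products}\label{S41}

Let $L_i\subset S^{n_i-1}$, $1\le i\le l$, be closed embedded minimal
submanifolds of dimensions $d_i\ge1$. Put $d=\sum d_i$, $n=\sum n_i$ and
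$\lambda_i=\sqrt{d_i/d}$. The \emph{minimal product} of the $L_i$ is
\[
M=\lambda_1L_1\times\dots\times\lambda_lL_l\subset S^{n-1}.
\]
In the next lemma, the minimality and the bound on $\alpha$ are known
\cite{TZ,Zh}. The bound on $\kappa$ takes the place of the normal radius
computations in those papers.

\begin{lem}\label{prod}
The submanifold $M$ is minimal, and
\[
\frac{\alpha(M)^2}{d}\le\max\Big\{1,\ \max_i\frac{\alpha(L_i)^2}{d_i}\Big\},
\qquad
\frac{1+\kappa(M)^2}{d}\le\max_i\frac{1+\kappa(L_i)^2}{d_i}.
\]
\end{lem}

\begin{proof}
Let $p=(\lambda_ip_i)_i\in M$. Write $v\in N_p$ as $(v_i+\mu_ip_i)_i$ with
$v_i\in N_{p_i}$ and $\mu_i\in\R$. Then
$A_v=\bigoplus_i\lambda_i^{-1}(A_{v_i}-\mu_iI)$. Since each $A_{v_i}$ is
traceless,
\[
\operatorname{tr}A_v=-d\sum_i\lambda_i\mu_i=-d\ip vp=0,\qquad
\operatorname{tr}(A_v^2)
=d\sum_i\Big(\frac{\operatorname{tr}(A_{v_i}^2)}{d_i}+\mu_i^2\Big).
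\]
This gives the first two assertions.

For any submanifold of a unit sphere, the component $(q-p)^\perp$ of $q-p$
orthogonal to the tangent space at $p$ is the sum of $-(1-\ip pq)p$ and the
$N_p$-component of $q$. So $c=\sqrt{1+\kappa^2}$ is the least constant such that
$|(q-p)^\perp|\le c\,(1-\ip pq)$ for all $p,q$. Let $c_i$ be this constant for
$L_i$. For $q=(\lambda_iq_i)_i\in M$ we have
$1-\ip pq=\sum\lambda_i^2(1-\ip{p_i}{q_i})$, and therefore
\[
|(q-p)^\perp|\le\sum_i\lambda_i|(q_i-p_i)^\perp|
\le\sum_i\lambda_ic_i\big(1-\ip{p_i}{q_i}\big)
\le\Big(\max_i\frac{c_i}{\lambda_i}\Big)\big(1-\ip pq\big).\qedhere
\]
\end{proof}

\subsection{A criterion in terms of $\alpha$ and $\kappa$}

We now take $a=5/k$ in Lemma \ref{retr}. The determinant estimate below is a
variant of \cite[Corollary 1.3.4]{Law} that also uses the bound on the largest
eigenvalue.

\begin{prop}\label{crit}
Let $M$ be minimal, and suppose that some $b>0$ satisfies
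\[
\kappa^2\le b,\qquad \alpha^2\le\tfrac32\,b,\qquad
25\,b\le k(3k-10),\qquad 75\,(1+b)\le7k^2 .
\]
Then $C(M)$ is area-minimizing.
\end{prop}

\begin{proof}
Let $v\in N_p$ with $u=b|v|^2<1$, and put $y=\sqrt u$. The eigenvalues $z_j$ of
$A_v$ satisfy $\sum z_j=0$, $\sum z_j^2\le\frac32y^2$ and, by (a), $z_j\le y$.
For $z<1$ we have
\[
z+\log(1-z)=-z^2\varphi(z),\qquad\text{where}\quad
\varphi(z)=\int_0^1\frac{s\,ds}{1-sz}
\]
is positive and increasing. Hence
\[
\log\det(I-A_v)=-\sum_jz_j^2\varphi(z_j)\ge-\tfrac32y^2\varphi(y)
=\tfrac32\big(y+\log(1-y)\big).
\]
Since $0\le y<1$, we have
$e^y\ge1+y+\frac{y^2}2+\frac{y^3}6\ge(1+y)\big(1+\frac{y^2}3\big)$. Thus
\[
\det(I-A_v)^2\ge\big((1-y)e^y\big)^3\ge(1-u)^3\Big(1+\frac u3\Big)^3
\ge(1-u)^3\Big(1+u+\frac{u^2}3\Big).
\]
For $a=5/k$ the exponent $ak-2$ equals $3$. So \eqref{key} follows from the
identity
\[
1+u+\frac{u^2}3-\big[(1-u+au)^2+a^2bu\big]
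=u(1-u)\,\frac{k(3k-10)-25b}{k^2}+u^2\,\frac{7k^2-75(1+b)}{3k^2},
\]
whose right side is nonnegative.
\end{proof}

\subsection{Proofs of Theorems \ref{T3} and \ref{T4}}

By \eqref{data}, every focal submanifold satisfies
\begin{equation}\label{foc}
\alpha^2\le\tfrac43\,d,\qquad 1+\kappa^2\le d .
\end{equation}
By Lemma \ref{prod}, so does every minimal product of focal submanifolds.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $k\ge10$ and take $b=k-2$. By \eqref{foc}, $\kappa^2\le b$ and
$\alpha^2\le\frac43(k-1)\le\frac32b$. Moreover
\[
k(3k-10)-25b=(k-10)(3k-5),\qquad 7k^2-75(1+b)=(k-10)(7k-5)+25 .
\]
Both are nonnegative, so Proposition \ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Theorems \ref{T1} and \ref{T2} cover a single factor. Every factor has dimension
at least $4$, so Theorem \ref{T4} leaves only the case of two factors of
dimension $4$. These have $g\in\{3,4\}$. Then $k=9$, and \eqref{data} and Lemma
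\ref{prod} give $\alpha^2\le8$ and $\kappa^2\le3$. Proposition \ref{crit} applies
with $b=6$, its last two conditions being $150\le153$ and $525\le567$.
\end{proof}

\section{Cones over products with hypersurface factors}\label{S5}

We first show that a minimal isoparametric hypersurface $M_\theta$ satisfies
\begin{equation}\label{hyp}
\alpha^2\le5d,\qquad 1+\kappa^2\le3d .
\end{equation}
For $g=1$ it is an equator, and $\alpha=\kappa=0$. Let $g\ge2$, and label $M_\pm$
so that $m_1\le m_2$. By (M2) we have $d=g(m_1+m_2)/2$. By (M2) and the identity
$\sum_{j=0}^{l-1}\cot(\theta+j\pi/l)=l\cot l\theta$, the principal curvatures of
$M_\theta$ add up to
\[
H(\theta)=\sum_{j=1}^gm_j\cot\Big(\theta+\frac{(j-1)\pi}g\Big)
=\frac g2\Big(m_1\cot\frac{g\theta}2-m_2\tan\frac{g\theta}2\Big).
\]
So the minimal leaf has $\sin^2(g\theta/2)=m_1/(m_1+m_2)$, and in particular
$\theta\le\pi/(2g)$. Differentiating both expressions for $H$ at this $\theta$
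gives the well-known formula (cf.\ \cite{PT})
\[
d+\alpha^2=-H'(\theta)=\frac{g^2}{2}(m_1+m_2)=gd .
\]
Hence $\alpha^2\le5d$. By concavity, $\sin(g\theta/2)\le(g/2)\sin\theta$, so
\eqref{kiso} gives
\[
1+\kappa^2\le\frac1{\sin^2\theta}\le\frac{g^2}4\cdot\frac{m_1+m_2}{m_1}
=\frac{gd}{2m_1}\le3d .
\]
This proves \eqref{hyp}.

\begin{proof}[Proof of Theorem \ref{T5}]
By \eqref{foc}, focal submanifolds also satisfy \eqref{hyp}. By Lemma \ref{prod},
so does $M$. Let $k\ge35$ and take $b=10d/3$, so that $\kappa^2\le b$ and
$\alpha^2\le\frac32b$. Since
\[
25b<84k<k(3k-10),\qquad 7k^2-75(1+b)=(k-35)(7k-5)\ge0,
\]
Proposition \ref{crit} applies.
\end{proof}

\end{document}
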